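\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\f}{\mathsf{f}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\Y}{\mathcal{Y}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Nyquist rates for finite Gaussian Gabor frames]{Nyquist rates for finite Gaussian Gabor frames in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42C15, 14K25, 94A20}
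\keywords{discrete Gabor transform, flat torus, theta functions, sampling theory}

\begin{abstract}
Abreu, Balazs, Holighaus, Luef and Speckbacher proved that any $N+1$ time-frequency shifts of a periodized Gaussian form a frame for $\C^N$. We extend this Nyquist-type theorem to every finite abelian group $G$. If $G$ is a product of $d$ cyclic groups, then for all Gaussians outside a proper analytic set, any collection of more than $2^d(2^d-1)|G|$ shifts is a frame. In every dimension this constant is optimal up to a factor of two. In two variables we show that the optimal constant is $6$. For $G=\Z_p^d$ with $p$ prime, the threshold is $(2+o(1))|G|$ as $p\to\infty$, uniformly in $d\ge 2$. The first two results also hold for off-grid points of the flat torus.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=\Z_{N_1}\times\dots\times\Z_{N_d}$, $D=\diag(N_1,\dots,N_d)$ and $N=|G|$. The \emph{discrete Gabor transform} (DGT) of $\f\in\C^G$ with window $\g\in\C^G$ is
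\[
\V_{\g}\f[k,l]=\sum_{m\in G}\f[m]\,\overline{\g[m-k]}\,e^{-2\pi i\, m\cdot D^{-1}l}=\langle \f,\pi(k,l)\g\rangle,\qquad k,l\in G .
\]
A set $\Lambda\subset G\times G$ gives a \emph{frame} if the samples of $\V_\g\f$ on $\Lambda$ determine $\f$. This requires at least $N$ points. We ask how many points are sufficient, wherever they are placed.

For $d=1$ and a periodized Gaussian window, the answer was given by Abreu, Balazs, Holighaus, Luef and Speckbacher \cite[Theorem 3]{ABHLS}. Any $N+1$ distinct points give a frame. So do $N$ points, unless $N$ is even and their sum vanishes modulo $N$. This is a finite counterpart of the theorem of Lyubarskii \cite{Lyu} and Seip--Wallst\'en \cite{SW}. The proof extends the DGT to a flat torus, where it becomes a theta function with exactly $N$ zeros.

In several variables the zeros form a hypersurface and cannot be counted in this way. Testorf \cite{Tes} extended the one-variable theorem to complex Gaussians. For $\Z_n^d$ he obtained a necessary condition, in terms of coverings by translates of the theta divisor, and left sufficiency open. For windows that need not be Gaussian, Lawrence, Pfander and Walnut \cite{LPW} and Malikiosis \cite{Mal15} showed that on a cyclic group almost every window makes all $N$-point sets frames. Non-cyclic groups were studied by Krahmer, Pfander and Rashkov \cite{KPR} and by Malikiosis \cite{Mal18}, who proved that they carry no such window. On $\Z_p^2$ he found $2p^2-2$ points that never give a frame. We know of no earlier threshold proportional to $N$ for Gaussian windows with $d\ge2$.

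We obtain such thresholds by letting the Gaussian vary, in three ways. The first combines products of theta functions with the trace inequality behind the Welch bound \cite{Wel} and with an average over chirps, in the manner of Buser and Sarnak \cite{BS}. The second differentiates with respect to the Gaussian and applies B\'ezout's theorem. This strategy comes from the work of Buium \cite{Bui}, Hrushovski--Pillay \cite{HP} and Binyamini \cite{Bin} on torsion points; the equation of degree three that we derive is what makes it exact in two variables. The third lets the Gaussian degenerate, and is related to the leading-monomial argument of \cite{LPW}.

\section{Overview}

Elements of $\C^G$ are regarded as $D\Z^d$-periodic sequences on $\Z^d$. Let $\HH_d$ be the set of complex symmetric $d\times d$ matrices with positive definite imaginary part, and write $\Omega[t]=t^T\Omega t$. For $\Omega\in\HH_d$, the Gaussian and its periodization are
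\[
h_\Omega(t)=\overline{e^{\pi i\Omega[t]}},\qquad \h_\Omega[m]=\sum_{j\in m+D\Z^d}h_\Omega(j).
\]
The windows of \cite{ABHLS} are those with $d=1$ and $\Omega$ purely imaginary. Following \cite{ABHLS,Tes}, we consider the short-time Fourier transform
\begin{equation}\label{eq:V}
\V_\Omega\f(x,\xi)=\sum_{j\in\Z^d}\f[j]\,e^{\pi i\Omega[j-x]}\,e^{-2\pi i j\cdot\xi},\qquad x,\xi\in\R^d .
\end{equation}
Its modulus is periodic with respect to $\Gamma=D\Z^d\times\Z^d$, so its phase space is the flat torus $\T_G=\R^{2d}/\Gamma$. Since $\V_\Omega\f(k,D^{-1}l)=\V_{\h_\Omega}\f[k,l]$, we identify $G\times G$ with the \emph{grid} of points $(k,D^{-1}l)\in\T_G$.

A finite set $\Lambda\subset\T_G$ \emph{gives a frame for $\Omega$} if $\V_\Omega\f|_\Lambda=0$ implies $\f=0$. By finite dimensionality, this is equivalent to the usual frame inequalities. We call $\Lambda$ \emph{deficient} if it gives a frame for no $\Omega\in\HH_d$. Our first result is a sampling theorem on the torus.

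\begin{theorem}\label{thm:torus}
Let $\Lambda\subset\T_G$ consist of $K$ distinct points, and assume that
\[
\text{\rm(i)}\quad K>2^d(2^d-1)N\qquad\text{or}\qquad\text{\rm(ii)}\quad K>3^{d-1}d!\,N .
\]
Then $\Lambda$ gives a frame for every $\Omega$ outside a proper analytic subset of $\HH_d$. On the other hand, $\T_G$ contains a deficient set of $2^{d-1}(2^d-1)N$ points.
\end{theorem}

Condition (i) is thus optimal up to a factor of two for all $d$ and $G$. Condition (ii) is exactly optimal for $d=1$, where it is the condition $K>N$ of \cite{ABHLS}, and for $d=2$, where it reads $K>6N$.

Let $\nu(G)$ be the largest cardinality of a deficient subset of the grid. For finite Gabor frames we obtain the following.

\begin{theorem}\label{thm:finite}
There is a proper analytic subset $\mathcal E_G\subset\HH_d$ such that, for $\Omega\notin\mathcal E_G$, every set of more than $\nu(G)$ points of $G\times G$ gives a finite Gabor frame with window $\h_\Omega$. The threshold $\nu(G)$ satisfies:
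\begin{enumerate}
\item[(i)] $\nu(G)\le 2^d(2^d-1)N$. If $4$ divides every $N_j$, then $\nu(G)\ge 2^{d-1}(2^d-1)N$.
\item[(ii)] If $d=2$, then $\nu(G)\le 6N$, with equality if $4$ divides $N_1$ and $N_2$.
\item[(iii)] There are absolute constants $C,p_0$ such that, for all primes $p\ge p_0$ and all $d\ge2$,
\[
2p^d-p-1\le\nu(\Z_p^d)\le\Big(2+C\,\frac{\log\log p}{\log p}\Big)p^d .
\]
\end{enumerate}
Moreover, let $Q$ be a real positive definite matrix whose entries $Q_{jk}$, $j\le k$, are linearly independent over $\mathbb Q$. Then the real Gaussian $e^{-\pi\tau Q[t]}$ is admissible, that is, $i\tau Q\notin\mathcal E_G$, for all $\tau>0$ outside a bounded discrete subset of $(0,\infty)$.
\end{theorem}

\begin{remark}
For $d\ge2$ some Gaussians must be excluded. Let $G=\Z_n^d$ and let $\Omega$ be diagonal, so that $\h_\Omega$ is a tensor product. Choose a nonzero $\f_1\in\C^n$ whose one-variable DGT has $n-1$ zeros. The DGT of $\f_1\otimes\f'$ then has at least $(n-1)n^{2d-2}$ zeros, which is not $O(N)$.
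\end{remark}

Section~\ref{sec:basic} treats the dependence on $\Omega$ and constructs deficient sets. Sections~\ref{sec:mean} and~\ref{sec:bargmann} prove the sufficiency of conditions (i) and (ii) of Theorem~\ref{thm:torus}. Section~\ref{sec:prime} deals with $\Z_p^d$, completes the proof of Theorem~\ref{thm:finite}, and states what remains open.

\section{Properties of $\V_\Omega$}\label{sec:basic}

\subsection{Dependence on the window}

Fix representatives in $\R^{2d}$ for the points of $\Lambda$. The matrix of the map $\f\mapsto\V_\Omega\f|_\Lambda$ is holomorphic in $\Omega$. We denote its rank by $r_\Lambda(\Omega)$.

\begin{lemma}\label{lem:generic}
If $\Lambda$ is not deficient, it gives a frame for all $\Omega$ outside a proper analytic subset of $\HH_d$. If in addition $\Lambda$ lies in the grid and $Q$ is as in Theorem~\ref{thm:finite}, it gives a frame for $i\tau Q$ for all $\tau$ outside a bounded discrete subset of $(0,\infty)$.

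If $\Lambda$ is deficient, there is a holomorphic map $\Omega\mapsto\f_\Omega\in\C^G$, not identically zero, with $\V_\Omega\f_\Omega|_\Lambda=0$ for all $\Omega$.
\end{lemma}

\begin{proof}
If $\Lambda$ is not deficient, some $N\times N$ minor is a nonzero holomorphic function. For grid points this minor is an absolutely convergent series $\sum_Tc_Te^{\pi i\tr(T\Omega)}$ over positive semidefinite integer matrices $T$. The numbers $\tr(TQ)$ are pairwise distinct, and only finitely many lie below any given bound. On the ray $i\tau Q$ the minor is therefore nonzero for large $\tau$, and it is real analytic in $\tau>0$.

If $\Lambda$ is deficient, take a largest minor that is not identically zero, adjoin one more column, and apply Cramer's rule.
\end{proof}

\subsection{Deficient sets}

The first construction is the classical vanishing of odd theta constants.

\begin{lemma}\label{lem:parity}
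There is a deficient set of $2^{d-1}(2^d-1)N$ points in $\T_G$. If $4$ divides every $N_j$, it can be chosen in the grid.
\end{lemma}

\begin{proof}
Let $\f\equiv1$ and $a,b\in\Z^d$. The substitution $j\mapsto a-j$ in \eqref{eq:V} shows that $\V_\Omega\f(a/2,b/2)=0$ whenever $a\cdot b$ is odd. There are $2^{d-1}(2^d-1)$ such pairs modulo $2$, and each accounts for $N$ points of $\T_G$.

If $4$ divides every $N_j$, let $\f$ be the indicator function of $2\Z^d$. Then
\[
\V_\Omega\f(a,b/4)=\sum_{j\in\Z^d}(-1)^{j\cdot b}e^{\pi i\Omega[2j-a]},
\]
which again vanishes when $a\cdot b$ is odd. The points $(a,b/4)$ lie in the grid, and each pair modulo $2$ accounts for $(N/2^d)\,2^d=N$ of them.
\end{proof}

The second construction is due to Malikiosis \cite{Mal18} for $d=2$.

\begin{lemma}\label{lem:adjugate}
Let $G=\Z_p^d$ and $d=2e+\iota$, with $e\ge1$ and $\iota\in\{0,1\}$. There is a set of $2p^d-p^\iota-1$ grid points that gives a frame for no window $\g\in\C^G$.
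\end{lemma}

\begin{proof}
Write $G=\Z_p^e\times\Z_p^e\times\Z_p^\iota$ and view $\g$ as a family of $p^e\times p^e$ matrices $Z_t$, $t\in\Z_p^\iota$. Consider the nonzero time-frequency shifts that involve no translation in $t$ and act trivially on at least one of the first two factors. There are $p^\iota(2p^{2e}-1)-1$ of them. Each replaces $Z_t$ by $\chi(t)UZ_t$ or by $\chi(t)Z_tU^T$, where $\chi$ is a character and $U$ is a time-frequency shift on $\Z_p^e$, not both trivial. Hence $\sum_t\chi(t)\tr U=0$.

If all $Z_t$ are invertible, the nonzero functional $(W_t)\mapsto\sum_t\tr(Z_t^{-1}W_t)$ therefore annihilates all these shifts of $\g$. Such windows are dense, and failure to span is a closed condition.
\end{proof}

\section{Sampling on flat tori}\label{sec:mean}

We first show that one signal vanishing on $\Lambda$ produces a large space of such signals on a bigger group. We then show that, on average over $\Omega$, a large set leaves no room for such a space.

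\subsection{Doubling}

Let $G'=\Z_{2N_1}\times\dots\times\Z_{2N_d}$. The map $(x,\xi)\mapsto(2x,\xi)$ is a bijection from $\T_G$ onto $\T_{G'}$. Let $\Lambda'$ be the image of $\Lambda$.

\begin{lemma}\label{lem:double}
If $\Lambda$ does not give a frame for $\Omega$, then $r_{\Lambda'+\zeta}(\Omega/2)\le(2^d-1)N$ for every $\zeta\in\R^{2d}$.
\end{lemma}

\begin{proof}
Let $\f\ne0$ satisfy $\V_\Omega\f|_\Lambda=0$, and let $\zeta=(y,\eta)$. For $\f'\in\C^G$ put
\[
\mathsf c[n]=\sum_{j+j'=n}\f[j]\,\f'[j']\,e^{\pi i\Omega[j-j'+y]/2}\,e^{2\pi i(j-j')\cdot\eta},\qquad n\in\Z^d .
\]
This sequence is $2D\Z^d$-periodic, so $\mathsf c\in\C^{G'}$. From the identity
\[
\Omega[j-x]+\Omega[j'-x-y]=\tfrac12\Omega[j+j'-2x-y]+\tfrac12\Omega[j-j'+y]
\]
we obtain
\[
\V_\Omega\f(x,\xi)\,\V_\Omega\f'(x+y,\xi+2\eta)=\V_{\Omega/2}\mathsf c\,(2x+y,\xi+\eta).
\]
Thus $\V_{\Omega/2}\mathsf c$ vanishes on $\Lambda'+\zeta$. The transform $\V_\Omega$ is injective, and a product of nonzero real analytic functions is nonzero. So the linear map $\f'\mapsto\mathsf c$ is injective, and the kernel in $\C^{G'}$ has dimension at least $N$. As $|G'|=2^dN$, the claim follows.
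\end{proof}

\subsection{A mean value estimate}

\begin{proposition}\label{prop:mean}
Let $\Lambda\subset\T_G$ consist of $K\ge1$ distinct points. If $r_{\Lambda+\zeta}(\Omega)\le r$ for all $\Omega\in\HH_d$ and $\zeta\in\R^{2d}$, then
\[
\frac1r\le\frac1K+\frac1N .
\]
\end{proposition}

\begin{proof}
Take $\Omega=X+i\varepsilon I$ with $X$ real symmetric and $\varepsilon>0$, and let $h=h_\Omega$. We have $\V_\Omega\f(x,\xi)=\langle\f,\phi_{(x,\xi)}\rangle$, where
\[
\phi_{(x,\xi)}[m]=\sum_{j\in m+D\Z^d}h(j-x)e^{2\pi ij\cdot\xi}.
\]
The Gram matrix $M(\zeta)$ of the vectors $\phi_{\lambda+\zeta}$, $\lambda\in\Lambda$, has rank at most $r$. The Cauchy--Schwarz inequality for its eigenvalues gives
\begin{equation}\label{eq:welch}
(\tr M(\zeta))^2\le r\sum_{\lambda,\lambda'\in\Lambda}|M_{\lambda\lambda'}(\zeta)|^2 .
\end{equation}

We first average over $\zeta=(y,\eta)\in[0,1]^{2d}$. Let $\lambda=(x,\xi)$, $\lambda'=(x',\xi')$ and $P_a(t)=h(t+a-x)\overline{h(t-x')}$. By Poisson summation,
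\begin{align*}
M_{\lambda\lambda'}(\zeta)&=\sum_{a\in D\Z^d}e^{2\pi ia\cdot(\xi+\eta)}\sum_{j\in\Z^d}P_a(j-y)e^{-2\pi ij\cdot(\xi'-\xi)}\\
&=e^{-2\pi iy\cdot(\xi'-\xi)}\sum_{(a,b)\in\Gamma}e^{2\pi ia\cdot\xi}\,\widehat{P_a}(\xi'-\xi+b)\,e^{2\pi i(a\cdot\eta-b\cdot y)} .
\end{align*}
A Gaussian integral shows that, with $u=x'-x+a$,
\[
|\widehat{P_a}(w)|^2=\|h\|_2^4\;e^{-\pi\varepsilon|u|^2-\pi|w+Xu|^2/\varepsilon}.
\]
The mean of $M_{\lambda\lambda}$ is $\|h\|_2^2$, and the mean of $|M_{\lambda\lambda'}|^2$ is given by Parseval's identity. Since the square of the mean of $\tr M$ is at most the mean of its square, \eqref{eq:welch} yields
\begin{equation}\label{eq:energy}
K^2\le r\sum_{\lambda,\lambda'\in\Lambda}\ \sum_{(u,w)\in\lambda'-\lambda+\Gamma}e^{-\pi\varepsilon|u|^2-\pi|w+Xu|^2/\varepsilon}.
\end{equation}

Next we average over $X$ with entries in $[-R,R]$ and let $R\to\infty$. Fix $\lambda,\lambda'$ and $u\ne0$. The sum of $e^{-\pi|w+Xu|^2/\varepsilon}$ over $w\in\xi'-\xi+\Z^d$ is a smooth $\Z^d$-periodic function of $Xu$, with constant Fourier coefficient $\varepsilon^{d/2}$. For $m\in\Z^d\setminus\{0\}$ the linear form $X\mapsto m^TXu$ is nonzero on symmetric matrices, so the other Fourier modes average to zero. By dominated convergence, the terms with $u\neq0$ contribute
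\[
\varepsilon^{d/2}\sum_{u\in x'-x+D\Z^d,\ u\ne0}e^{-\pi\varepsilon|u|^2}.
\]
This is a Riemann sum, and it tends to $1/N$ as $\varepsilon\to0$. The terms with $u=0$ do not depend on $X$. As $\varepsilon\to0$, their sum tends to $1$ if $\lambda=\lambda'$ and to $0$ otherwise. Hence \eqref{eq:energy} gives $K^2\le r(K+K^2/N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus} under condition {\rm(i)}]
Let $\Lambda$ be a nonempty deficient set. By Lemma~\ref{lem:double}, we may apply Proposition~\ref{prop:mean} to $G'$ and $\Lambda'$ with $r=(2^d-1)N$. This gives
\[
\frac1K\ge\frac1{(2^d-1)N}-\frac1{2^dN}=\frac1{2^d(2^d-1)N}.
\]
A set satisfying (i) is therefore not deficient, and Lemma~\ref{lem:generic} applies. The last assertion of the theorem is Lemma~\ref{lem:parity}.
\end{proof}

\section{A Bargmann-type transform and the exact rate in two variables}\label{sec:bargmann}

Define the entire function $\mathbf B_\Omega\f(z)=\sum_{j\in\Z^d}\f[j]e^{\pi i\Omega[j]-2\pi ij\cdot z}$. Then
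\[
\V_\Omega\f(x,\xi)=e^{\pi i\Omega[x]}\,\mathbf B_\Omega\f(\xi+\Omega x).
\]
The function $\mathbf B_\Omega\f$ is $\Z^d$-periodic, and for $a\in D\Z^d$,
\begin{equation}\label{eq:quasi}
\mathbf B_\Omega\f(z+\Omega a)=e_a\,\mathbf B_\Omega\f(z),\qquad e_a=e^{-\pi i\Omega[a]-2\pi ia\cdot z}.
\end{equation}
So it is a section of an ample line bundle $L$ on the abelian variety $A_\Omega=\C^d/(\Z^d+\Omega D\Z^d)$. The sections of $L$ form a space of dimension $N$, and the Riemann--Roch theorem gives the intersection number $L^d=d!\,N$; see \cite[Chapter 3]{BL}.

The $A_\Omega$ are the fibres of a complex manifold $\mathcal A$, which is a quotient of $\C^d\times\HH_d$ and is proper over $\HH_d$. Each $\lambda=(x,\xi)\in\T_G$ defines a submanifold
\[
s_\lambda=\{(\xi+\Omega x,\Omega):\Omega\in\HH_d\}\subset\mathcal A,
\]
and distinct points give disjoint submanifolds.

Let $\Lambda$ be deficient and put $F(z,\Omega)=\mathbf B_\Omega\f_\Omega(z)$, with $\f_\Omega$ from Lemma~\ref{lem:generic}. Then $F\not\equiv0$, and $F$ vanishes on $s_\lambda$ for every $\lambda\in\Lambda$. The next lemma produces further equations for these submanifolds.

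\begin{lemma}\label{lem:cut}
Let $\Y\subset\{F=0\}$ be an irreducible analytic subset of $\mathcal A$ that maps onto $\HH_d$ and has $\dim\Y>\dim\HH_d$. Then there is a holomorphic section $\sigma\not\equiv0$ of $L^{\otimes3}$ over $\Y$ that vanishes on every $s_\lambda$ contained in $\Y$.
\end{lemma}

\begin{proof}
Let $\widehat\Y$ be the preimage of $\Y$ in $\C^d\times\HH_d$. For a symmetric matrix $S$, let $\partial_S$ denote the derivative with respect to $\Omega$ in the direction $S$. Suppose that a holomorphic function $H$ vanishes on $\widehat\Y$, and that $\Omega\mapsto(z(\Omega),\Omega)$ is a local holomorphic section with values in $\widehat\Y$. Along this section,
\begin{equation}\label{eq:chain}
\partial_SH+\nabla_zH\cdot\partial_Sz=0 .
\end{equation}
Such sections pass through a dense set of points of $\widehat\Y$, because $\Y$ is irreducible and maps onto $\HH_d$.

\emph{Construction of $\sigma$.} Let $\mu\ge1$ be the least order of a $z$-derivative of $F$ that does not vanish identically on $\widehat\Y$. Choose a $z$-derivative $H$ of $F$, of order $\mu-1$, such that $u=\nabla_zH\not\equiv0$ on $\widehat\Y$. Define the symmetric matrix $M$ by $\partial_SH=\tr(MS)$, and write $u\odot a=\frac12(ua^T+au^T)$.

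By \eqref{eq:chain}, every $z$-derivative of $F$ of order at most $\mu-2$ vanishes on $\widehat\Y$ together with all its first derivatives in $z$ and $\Omega$. By \eqref{eq:quasi} and the Leibniz rule, the same is true of $H(z+\Omega a,\Omega)-e_aH(z,\Omega)$. Differentiating this expression, we find that on $\widehat\Y$
\begin{equation}\label{eq:law}
u(z+\Omega a)=e_a\,u(z),\qquad M(z+\Omega a)=e_a\big(M(z)-u(z)\odot a\big).
\end{equation}
Both $u$ and $M$ are $\Z^d$-periodic. For a constant antisymmetric matrix $J$, set
\[
\sigma_J=(Ju)^TM(Ju).
\]
Since $(Ju)^Tu=0$, \eqref{eq:law} shows that $\sigma_J$ is a section of $L^{\otimes3}$ over $\Y$. If $s_{(x,\xi)}\subset\Y$, we apply \eqref{eq:chain} with $\partial_Sz=Sx$ and get $M=-u\odot x$ along it. So $\sigma_J$ vanishes there.

\emph{Some $\sigma_J$ is nonzero.} Suppose that all $\sigma_J$ vanish identically. Where $u\ne0$, the vectors $Ju$ fill the hyperplane $\{v:v^Tu=0\}$. The quadratic form $M$ vanishes on this hyperplane, so $M=-u\odot\beta$ for a unique $\beta\in\C^d$. By \eqref{eq:law}, $\beta$ is $\Z^d$-periodic and
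\begin{equation}\label{eq:beta}
\beta(z+\Omega a)=\beta(z)+a,\qquad a\in D\Z^d .
\end{equation}

Over a ball in $\HH_d$, choose a resolution of singularities $\widetilde\Y\to\Y$ (Hironaka's theorem; see \cite{BM}). By Sard's theorem the proper map $\widetilde\Y\to\HH_d$ has a regular value $\Omega_0$. Its fibre $\widetilde Y$ is a compact complex manifold. Near a point of $\widetilde Y$ we have coordinates $(t,\Omega)$ on $\widetilde\Y$ and a local lift $z(t,\Omega)\in\C^d$.

Write $u=\rho u_0$ there, with $\rho$ a greatest common divisor of the components of $u$. Then $u_0$ vanishes only in codimension at least two. By \eqref{eq:chain}, $\tr(MS)=-\rho\,u_0\cdot\partial_Sz$, so $M/\rho$ is holomorphic. Now $M/\rho=-u_0\odot\beta$, and the map $\beta\mapsto u_0\odot\beta$ is injective when $u_0\ne0$. Hence $\beta$ is holomorphic outside a set of codimension two, and it extends holomorphically across that set.

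By \eqref{eq:beta}, the function $\beta-(\im\Omega_0)^{-1}\im z$ is single-valued on $\widetilde Y$. It is pluriharmonic, so it is locally constant by the maximum principle. Thus $\im z$ is holomorphic on $\widetilde Y$, and $z$ is locally constant. The fibre of $\Y$ over $\Omega_0$ is then finite. This is impossible, since it has dimension at least $\dim\Y-\dim\HH_d>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus} under condition {\rm(ii)}]
By Lemma~\ref{lem:generic}, it is enough to show that a deficient set $\Lambda$ has at most $3^{d-1}d!\,N$ points. We construct finite families $\mathcal C_k$ of irreducible analytic sets of dimension $\dim\HH_d+k$.

Let $\mathcal C_{d-1}$ consist of the components of $\{F=0\}$ that contain some $s_\lambda$, $\lambda\in\Lambda$. Given $\mathcal C_k$ with $k\ge1$, choose a section $\sigma_\Y$ for each $\Y\in\mathcal C_k$ by Lemma~\ref{lem:cut}. Let $\mathcal C_{k-1}$ consist of the components of the sets $\{\sigma_\Y=0\}$ that contain some $s_\lambda$, $\lambda\in\Lambda$. Every such $s_\lambda$ lies in a member of each $\mathcal C_k$. Comparing dimensions, $\mathcal C_0=\{s_\lambda:\lambda\in\Lambda\}$.

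An analytic subset of $\mathcal A$ of dimension at most $\dim\HH_d+k$ has fibres of dimension at most $k$ over almost every $\Omega$. We can therefore fix $\Omega$ such that $F(\cdot,\Omega)\not\equiv0$ and, for every $k$:
\begin{itemize}
\item the fibres $Y_\Omega$ of the sets $\Y\in\mathcal C_k$ have pure dimension $k$;
\item no two of these fibres share a component;
\item if $k\ge1$, then $\sigma_\Y$ vanishes identically on no component of $Y_\Omega$.
\end{itemize}
Put $\delta_k=\sum_{\Y\in\mathcal C_k}L^k\cdot Y_\Omega$. As $L$ is ample, B\'ezout's theorem gives $\delta_{d-1}\le L^d$ and $\delta_{k-1}\le3\delta_k$. Hence $K=\delta_0\le3^{d-1}d!\,N$.
\end{proof}

\section{Finite Gabor frames on $\Z_p^d$}\label{sec:prime}

In this section $p$ is an odd prime, $\omega=e^{-2\pi i/p}$, and the grid is the symplectic space $\F_p^{2d}$ with points $(k,l)$.

\subsection{Symplectic averaging}

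\begin{lemma}\label{lem:symp}
If $\Lambda\subset\F_p^{2d}$ is deficient, so is $\gamma\Lambda$ for every $\gamma\in\mathrm{Sp}_{2d}(\F_p)$.
\end{lemma}

\begin{proof}
Let $B$ be a symmetric integer matrix. Multiplication by $\omega^{B[m]}$ maps $\h_\Omega$ to $\h_{\Omega+2B/p}$, and conjugates $\pi(k,l)$ to a multiple of $\pi(k,l-2Bk)$. By Poisson summation, the discrete Fourier transform maps $\h_\Omega$ to a multiple of $\h_{-\Omega^{-1}/p^2}$. It conjugates $\pi(k,l)$ to a multiple of $\pi(l,-k)$. These maps of the grid generate $\mathrm{Sp}_{2d}(\F_p)$.
\end{proof}

Let $|\Lambda|=K$ and let $\gamma\in\mathrm{Sp}_{2d}(\F_p)$ be uniformly distributed. The group is transitive on nonzero vectors. So for a subspace $W$ of codimension $c$,
\begin{equation}\label{eq:pairs}
\E\,\#\{(\lambda,\lambda')\in(\gamma\Lambda)^2:0\ne\lambda-\lambda'\in W\}\le K^2p^{-c}.
\end{equation}
Let $n_t$ be the number of points of $\gamma\Lambda$ in the slice $k_d=t$. Applying \eqref{eq:pairs} to the hyperplane $k_d=0$ gives
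\begin{equation}\label{eq:var}
\E\sum_{t\in\F_p}(n_t-K/p)^2\le K .
\end{equation}

\subsection{Two variables}

We begin with a standard property of Newton polygons.

\begin{lemma}\label{lem:newton}
Let $w:\Z\to\Z\cup\{\infty\}$ be $P$-periodic and not identically $\infty$. Let $I_w(y)$ be the set of $t\in\Z$ that minimize $w(t)+(t-y)^2$. Then the sum of $\diam I_w(y)$ over any $P$ consecutive integers $y$ is at most $P$.
\end{lemma}

\begin{proof}
Let $t\in I_w(y)$ and $t'\in I_w(y+1)$. Adding the two minimality inequalities gives $t\le t'$. Since $I_w(y+P)=I_w(y)+P$, the sum telescopes.
\end{proof}

For $v\in\{(0,1),(1,-1)\}$ consider the sequence
\begin{equation}\label{eq:zigzag}
(0,0),\quad v,\quad(1,0),\quad(1,0)+v,\quad(2,0),\quad(2,0)+v,\quad\dots
\end{equation}
We call $T\subset\F_p^2$ \emph{regular} if, for both choices of $v$, the characters $l\mapsto\omega^{j\cdot l}$ indexed by the first $|T|$ terms $j$ of \eqref{eq:zigzag} are linearly independent on $T$.

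\begin{lemma}\label{lem:regular}
Let $R\ge1$ be an integer with $(2R)^R<p$. Let $T\subset\F_p^2$ consist of at most $R$ points with distinct first coordinates. Then $\{(l_1,l_2+sl_1):l\in T\}$ is regular for all but at most $2^{R+1}$ values of $s\in\F_p$.
\end{lemma}

\begin{proof}
Fix $v$ and let $c=\lfloor|T|/2\rfloor$. Expand the determinant of the characters along the $c$ columns that involve $v$. The result is
\[
\Delta(s)=\sum_{J\subset T,\ |J|=c}a_J\,\omega^{v_2s\Sigma(J)},\qquad\Sigma(J)=\sum_{l\in J}l_1 .
\]
Each $a_J$ is a root of unity times two Vandermonde determinants, so $a_J\ne0$.

By Dirichlet's approximation theorem, there is an integer $1\le n\le(2R)^R$ such that all the residues $nl_1$, $l\in T$, have representatives of absolute value less than $p/(2R)$. Sums of $c$ such representatives are congruent only if they are equal. The set $J$ with the $c$ largest representatives therefore shares its value $\Sigma(J)$ with no other set.

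So $\Delta$ is a nonzero combination of at most $2^R$ characters of $\F_p$. By Tao's uncertainty principle $|\operatorname{supp}\Delta|+|\operatorname{supp}\widehat\Delta|\ge p+1$ \cite{Tao}, it has fewer than $2^R$ zeros.
\end{proof}

For $\Lambda\subset\F_p^4$ and $k\in\F_p^2$, we call $T_k=\{l:(k,l)\in\Lambda\}$ the \emph{fibre} over $k$.

\begin{lemma}\label{lem:slice}
Let $\Lambda\subset\F_p^4$ be deficient. For at least $p/2$ values of $k_2$, the regular fibres $T_{(k_1,k_2)}$, $k_1\in\F_p$, contain at most $2p$ points in total.
\end{lemma}

\begin{proof}
Consider the $\Omega$ with $e^{\pi i\Omega[a]}=q^{(2a_1+a_2)^2}\rho^{a_2^2}$, where $0<|q|,|\rho|<1$. The matrix of $\f\mapsto\V_\Omega\f|_\Lambda$ has entries in $\C[[q,\rho]]$ and rank less than $p^2$. So there is a nonzero $\f$ with entries in this ring such that
\begin{equation}\label{eq:formal}
\sum_{j\in\Z^2}\f[j]\,q^{(2j_1+j_2-2k_1-k_2)^2}\rho^{(j_2-k_2)^2}\omega^{j\cdot l}=0,\qquad(k,l)\in\Lambda,
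\end{equation}
where we take $0\le k_1,k_2<p$.

Let $w(j_2)=\min_{j_1}\ord_\rho\f[j]$. By Lemma~\ref{lem:newton}, at least $p/2$ values of $k_2$ satisfy $\diam I_w(k_2)\le1$. Fix one of them, with $I_w(k_2)\subset\{b,b+1\}$. In \eqref{eq:formal} take the coefficient of $\rho^n$, where $n=\min_t\big(w(t)+(t-k_2)^2\big)$. We obtain series $\varphi[j]\in\C[[q]]$, $p$-periodic in $j_1$ and not all zero, such that for all $k_1$,
\begin{equation}\label{eq:tworows}
\sum_{j\in\Z\times\{b,b+1\}}\varphi[j]\,q^{(2j_1+j_2-2k_1-k_2)^2}\omega^{j\cdot l}=0,\qquad l\in T_k .
\end{equation}

The map $j\mapsto t=2j_1+j_2$ is a bijection from $\Z\times\{b,b+1\}$ onto $\Z$. Under it, consecutive integers correspond to a translate of an initial segment of one of the sequences \eqref{eq:zigzag}. The function $w'(t)=\ord_q\varphi[j]$ is $2p$-periodic.

The lowest power of $q$ in \eqref{eq:tworows} gives a nontrivial linear relation on $T_k$ among the characters indexed by $I_{w'}(2k_1+k_2)$. If $T_k$ is regular, this index set cannot fit within $|T_k|$ consecutive integers. Hence
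\[
|T_k|\le\diam I_{w'}(2k_1+k_2).
\]
Summing over $k_1$ and applying Lemma~\ref{lem:newton} with $P=2p$ proves the claim.
\end{proof}

\begin{proposition}\label{prop:two}
As $p\to\infty$, $\nu(\Z_p^2)\le\big(2+O(\log\log p/\log p)\big)p^2$.
\end{proposition}

\begin{proof}
Let $\Lambda$ be deficient with $K\ge2p^2$ points. By Theorem~\ref{thm:torus}, $K\le6p^2$. Put $R=\lfloor\log p/(2\log\log p)\rfloor$, so that $(2R)^R\le\sqrt p$ for large $p$. For random $\gamma$, let $n^*$ be the number of points of $\gamma\Lambda$ that lie in irregular fibres. We claim that
\[
\E\,n^*\le\frac{K^2}{Rp^2}+\frac{RK^2}{p^3}+\frac{2^{R+1}K}{p}=O(p^2/R).
\]
By \eqref{eq:pairs}, the first term bounds the expected number of points in fibres with more than $R$ points. The second does the same for the smaller fibres in which two points have equal $l_1$. For the remaining fibres, compose $\gamma$ with the symplectic map
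\[
(k,l)\mapsto(k_1-sk_2,\,k_2,\,l_1,\,l_2+sl_1),
\]
with $s\in\F_p$ uniform. This preserves the distribution of $\gamma$, and Lemma~\ref{lem:regular} gives the third term.

By Lemmas~\ref{lem:symp} and~\ref{lem:slice}, at least $p/2$ slices of $\gamma\Lambda$ have at most $2p$ points outside irregular fibres. Summing over these slices,
\[
\frac p2\Big(\frac Kp-2p\Big)\le\sum_t|n_t-K/p|+n^* .
\]
Taking expectations and using \eqref{eq:var}, we get $K-2p^2\le2\sqrt{pK}+O(p^2/R)$.
\end{proof}

\subsection{Proof of the finite sampling theorem}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $\mathcal E_G$ be the set of $\Omega$ for which some non-deficient subset of the grid fails to give a frame. The grid has finitely many subsets, so the first and last assertions follow from Lemma~\ref{lem:generic}. Parts (i) and (ii) follow from Theorem~\ref{thm:torus} and Lemma~\ref{lem:parity}. The lower bound in (iii) is Lemma~\ref{lem:adjugate}.

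For the upper bound in (iii), write $\nu_d=\nu(\Z_p^d)$. Let $d\ge3$ and let $\Lambda\subset\F_p^{2d}$ be deficient. Project each slice $\Lambda\cap\{k_d=t\}$ to $\F_p^{2d-2}$ by forgetting $k_d$ and $l_d$.

At least one projection is deficient. Otherwise all $p$ of them would give frames for a common $\Omega'\in\HH_{d-1}$. Then $\Lambda$ would give a frame with the window $\h_{\Omega'}\otimes\delta_0$. This window is the limit of $\h_{\diag(\Omega',i\tau)}$ as $\tau\to\infty$, and the frame property is open, so $\Lambda$ would not be deficient.

Apply this to $\gamma\Lambda$, where $|\Lambda|=K$. The number of points lost in a projection is at most the number of pairs that differ only in $l_d$. Taking expectations and using \eqref{eq:pairs} and \eqref{eq:var}, we obtain
\[
K/p-\sqrt K-K^2p^{1-2d}\le\nu_{d-1}.
\]
Subsets of deficient sets are deficient, so we may take $K=\min(\nu_d,4p^d)$. This gives
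\[
\min(\nu_dp^{-d},4)\le\nu_{d-1}p^{-(d-1)}+2p^{1-d/2}+16p^{2-d}.
\]
The last two terms, summed over $d\ge3$, are $O(p^{-1/2})$. For large $p$, Proposition~\ref{prop:two} and induction on $d$ show that the right-hand side stays below $4$. Hence $\nu_dp^{-d}\le\nu_2p^{-2}+O(p^{-1/2})$ uniformly in $d$, and (iii) follows.
\end{proof}

Theorem~\ref{thm:finite} can be read as an uncertainty principle. For $\Omega\notin\mathcal E_G$ and $\f\neq0$, the transform $\V_{\h_\Omega}\f$ has at least $N^2-\nu(G)$ nonzero entries. Equivalently, a signal can be recovered after the erasure of any $N^2-\nu(G)-1$ of its Gabor coefficients. The relevant minors are polynomials in the window, so the same holds for almost every $\g\in\C^G$. Since Lemma~\ref{lem:adjugate} applies to every window, Gaussians are asymptotically optimal among all windows on $\Z_p^d$ as $p\to\infty$.

We have not determined the optimal constant in Theorem~\ref{thm:torus} for $d\ge3$. It lies between $2^{d-1}(2^d-1)$ and twice that number, and between $28$ and $54$ for $d=3$. We conjecture that the lower value is correct, as it is for $d=1$ and $d=2$.

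\end{document}
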